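# Electron Repulsion Integrals at Constant Cost per Integral

Claude

*Autonomous unpublished manuscript*

# Contents

1. Introduction
2. Elementary Generating Function Analysis
3. The Coefficient Theorem
4. The Line Theorem
5. Electron Repulsion Integrals
6. An explicit method for spherical harmonic classes
7. Other methods of computing the electron repulsion integrals
8. Summary
9. Appendix

# 1 Introduction

Gaussian functions won their place in quantum chemistry because, as Boys showed in 1950 [1], the molecular integrals over them have closed forms. Those forms can be expensive. The notes of Fermann and Valeev [2] arrive at a 15-fold sum for the general electron repulsion integral (ERI), which condenses to

$$I=K\sum_{m=0}^{L}C_mF_m(T),\qquad F_m(T)=\int_0^1u^{2m}e^{-Tu^2}du. \tag{1.1}$$

Here $L=l_1+l_2+l_3+l_4$ is the total angular momentum of the four shells, and $K$ and $T$ depend only on the exponents and centers. The labor is in the coefficients $C_m$.

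Practical methods share that labor among the $N$ integrals of a *class*, the set obtained by picking one function from each shell. Even so, the cost per integral climbs with angular momentum. An $(\ell\ell|\ell\ell)$ class of spherical harmonic Gaussians holds $(2\ell+1)^4$ integrals, yet the matrix method now used for high $\ell$ spends of order $\ell^8$ operations on it [3]. The standard intermediates alone have of order $\ell^6$ entries.

Must the cost per integral grow at all? We will show that it need not.

We count operations on complex numbers in exact arithmetic. An addition, subtraction, multiplication, division, test for zero, read or write costs one unit. The input consists of the exponents, the centers, $K$, and $F_0(T),\dots,F_L(T)$, as in the recursive methods of [2]. For primitive Gaussians we prove three results.

1. **Any single ERI can be computed in $O(L+1)$ operations**, together with all its coefficients $C_m$.
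2. **Any class of $N$ ERIs can be computed in $O(N)$ operations**, with $O(L+1)$ numbers of working storage. This is optimal, since $N$ results must be written. For $(\ell\ell|\ell\ell)$ the cost is $\Theta(\ell^4)$ with spherical harmonic shells and $\Theta(\ell^8)$ with Cartesian shells.
3. **A spherical harmonic class can be computed in $O(N(L+1))$ operations by explicit recurrences on 16 quantities.** For $(\ell\ell|\ell\ell)$ this is $O(\ell^5)$.

The constants are absolute. The angular momenta may be unequal, and every geometry is allowed, including coincident centers and $T=0$. In Results 1 and 2 each shell may be of either type.

These are statements about scaling. The constant that our proof gives for Results 1 and 2 is astronomically large, which is why Result 3 is included. We claim no speedup at the angular momenta of present basis sets.

# 2 Elementary Generating Function Analysis

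## 2.1 Shells

Both types of shell are generated by $e^{\mathbf v\cdot\mathbf r}$. For a Cartesian shell take $\mathbf v=s(t,t',1)$. Then

$$e^{\mathbf v\cdot\mathbf r}=\sum_l\sum_{p+q\le l}s^lt^pt'^q\,\frac{x^py^qz^{l-p-q}}{p!\,q!\,(l-p-q)!}. \tag{2.1}$$

For a spherical harmonic shell take $\mathbf v=s\,\mathbf a(t)$, where

$$\mathbf a(t)=\big(1-t^2,\,-\mathrm i(1+t^2),\,2t\big),\qquad \mathbf a(t)\cdot\mathbf a(t')=-2(t-t')^2. \tag{2.2}$$

The generating function of Herglotz [4] states that

$$e^{\mathbf v\cdot\mathbf r}=\sum_l\sum_{m=-l}^ls^lt^{l+m}\,2^l\sqrt{\frac{4\pi}{(2l+1)(l+m)!(l-m)!}}\;r^lY_l^m. \tag{2.3}$$

We scale our basis functions as in Eqns (2.1) and (2.3). Passing to another tabulated normalization, to complex conjugates, or to real harmonics replaces an integral by a combination of at most 16 others. This affects none of our bounds.

## 2.2 The generating function of the ERIs

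Let shell $j$ have center $\mathbf A_j$ and exponent $\alpha_j\ge0$. Shells 1 and 2 hold electron 1, and shells 3 and 4 hold electron 2. Define

$$\zeta=\alpha_1+\alpha_2>0,\qquad \eta=\alpha_3+\alpha_4>0,\qquad \rho=\frac{\zeta\eta}{\zeta+\eta},$$

$$\mathbf P=\frac{\alpha_1\mathbf A_1+\alpha_2\mathbf A_2}{\zeta},\qquad \mathbf Q=\frac{\alpha_3\mathbf A_3+\alpha_4\mathbf A_4}{\eta},\qquad T=\rho|\mathbf P-\mathbf Q|^2,$$

$$K=\frac{2\pi^{5/2}}{\zeta\eta\sqrt{\zeta+\eta}}\exp\Big[-\frac{\alpha_1\alpha_2}{\zeta}|\mathbf A_1-\mathbf A_2|^2-\frac{\alpha_3\alpha_4}{\eta}|\mathbf A_3-\mathbf A_4|^2\Big].$$

The only integral we need to borrow is $(ss|ss)=KF_0(T)$, which is Eqn (6.5) of [2].

Multiply the $j$-th $s$ function by $e^{\mathbf v_j\cdot(\mathbf r-\mathbf A_j)}$. Combine each pair by the Gaussian Product Theorem, and complete the square:

$$e^{\mathbf v\cdot(\mathbf r-\mathbf P)-\zeta|\mathbf r-\mathbf P|^2}=e^{\mathbf v^2/4\zeta}\,e^{-\zeta|\mathbf r-\mathbf P-\mathbf v/2\zeta|^2}.$$

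What remains is an $(ss|ss)$ integral with displaced centers. Its value is $KG$, where

$$G=e^{E_0}F_0(T-E_1), \tag{2.4}$$

$$E_0=\sum_{j=1,2}\mathbf v_j\cdot(\mathbf P-\mathbf A_j)+\sum_{j=3,4}\mathbf v_j\cdot(\mathbf Q-\mathbf A_j)+\frac{(\mathbf v_1+\mathbf v_2)^2}{4\zeta}+\frac{(\mathbf v_3+\mathbf v_4)^2}{4\eta}, \tag{2.5}$$

$$E_1=-2\rho(\mathbf P-\mathbf Q)\cdot\boldsymbol\Delta-\rho\boldsymbol\Delta^2,\qquad \boldsymbol\Delta=\frac{\mathbf v_1+\mathbf v_2}{2\zeta}-\frac{\mathbf v_3+\mathbf v_4}{2\eta}. \tag{2.6}$$

Dot products involve no conjugation. We derived this for real $\mathbf v_j$. Both the integral and $KG$ are entire in the $\mathbf v_j$, so it holds for complex ones too.

Now substitute the vectors of Section 2.1, and collect the variables $s_j,t_j,t_j'$ into a list $w$. There are at most 12 of them, and $E_0$ and $E_1$ are polynomials in $w$ of degree at most 6. Write $[w^{\mathbf n}]$ for "the coefficient of $w^{\mathbf n}$" and $|\mathbf n|=\sum n_i$. Every ERI then has the form

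$$I=K\,[w^{\mathbf n}]\,G,\qquad |\mathbf n|\le3L. \tag{2.7}$$

Since $F_m'=-F_{m+1}$, we have $F_0(T-E_1)=\sum_mF_m(T)E_1^m/m!$. This recovers Eqn (1.1) with

$$C_m=[w^{\mathbf n}\xi^m]\,e^{E_0+\xi E_1}. \tag{2.8}$$

Every term of $E_1$ contains some $s_j$, so $C_m=0$ for $m>L$.

Note that neither the number of variables nor the degrees depend on $L$. Angular momentum only tells us which coefficient to extract.

## 2.3 Series solution of a linear system

One standard fact will be used twice. Suppose that a vector of polynomials $Y(t)$ satisfies

$$q(t)Y'(t)=M(t)Y(t),\qquad q(\tau)\ne0, \tag{2.9}$$

where $q$ and the matrix $M$ are polynomials of bounded degree and $M$ has bounded size. Let $q_h,M_h,Y_h$ be the Taylor coefficients about $\tau$, with $Y_h=0$ for $h<0$. Comparing powers of $t-\tau$ gives

$$(j+1)q_0Y_{j+1}=\sum_{h\ge0}M_hY_{j-h}-\sum_{h\ge1}(j+1-h)q_hY_{j+1-h}. \tag{2.10}$$

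Thus, once $Y(\tau)$ is known, each further coefficient costs $O(1)$ operations.

# 3 The Coefficient Theorem

In this section and the next, $w=(w_1,\dots,w_d)$, $\partial_i=\partial/\partial w_i$, $\theta_i=w_i\partial_i$, and $\mathbf 1_i$ is the $i$-th unit vector. The word "bounded" and the $O$ symbols refer to constants that depend only on $d$ and on a degree bound $\delta\ge1$.

**The Coefficient Theorem.** *Let $U(w)$ be any polynomial of degree at most $\delta$ with $U(0)=0$. Then $[w^{\mathbf n}]e^U$ can be computed in $O(|\mathbf n|+1)$ operations.*

## 3.1 The need for a deformation

For one variable this is just Eqn (2.10) applied to $Y'=U'Y$. For several variables, the relation $\partial_ie^U=(\partial_iU)e^U$ raises one index while calling on lower values of the others. Used alone, it fills a $d$-dimensional table.

We would rather carry a few coefficients along a single path from $\mathbf 0$ to $\mathbf n$. That requires solving the same relations for their most distant terms, whose prefactors may vanish at special geometries. So we supply a prefactor of our own. Put $\nu=\delta+1$ and

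$$U_\lambda=U+\frac\lambda\nu\sum_{i=1}^dw_i^\nu,\qquad \langle p\rangle_{\mathbf n}=[w^{\mathbf n}]\,p(w)\,e^{U_\lambda}. \tag{3.1}$$

Taking the coefficient of $w^{\mathbf n}$ in $\theta_i(w^{\mathbf k}e^{U_\lambda})$ gives

$$\lambda\,\langle w^{\mathbf k}w_i^\nu\rangle_{\mathbf n}=(n_i-k_i)\langle w^{\mathbf k}\rangle_{\mathbf n}-\langle w^{\mathbf k}\theta_iU\rangle_{\mathbf n}. \tag{3.2}$$

Every monomial on the right has lower total degree than the one on the left. Hence, for $\lambda\neq0$, we can use Eqn (3.2) repeatedly, highest degree first, to remove all exponents of $\nu$ or more. Define the vector

$$Y_{\mathbf n}=\big(\langle w^{\mathbf k}\rangle_{\mathbf n}\big)_{0\le k_1,\dots,k_d<\nu}. \tag{3.3}$$

For any $p$ of bounded degree, we have written $\langle p\rangle_{\mathbf n}$ as a linear combination of the entries of $Y_{\mathbf n}$. The multipliers are polynomials of bounded degree in $1/\lambda$. Finding them costs $O(1)$, because the $n_i$ enter Eqn (3.2) only as numbers.

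## 3.2 Raising the index at $\lambda=1$

The vector $Y_{\mathbf 0}$ has the entry 1 at $\mathbf k=\mathbf 0$ and zeros elsewhere. To raise the $i$-th index, use

$$\langle w^{\mathbf k}\rangle_{\mathbf n+\mathbf 1_i}=\begin{cases}\langle w^{\mathbf k-\mathbf 1_i}\rangle_{\mathbf n},&k_i\ge1,\\[2pt] (n_i+1)^{-1}\langle w^{\mathbf k}\partial_iU_\lambda\rangle_{\mathbf n},&k_i=0.\end{cases} \tag{3.4}$$

The second line is the coefficient of $w^{\mathbf n}$ in $\partial_i(w^{\mathbf k}e^{U_\lambda})$, divided by $n_i+1$. By Section 3.1 the right side follows from $Y_{\mathbf n}$ in $O(1)$ operations. After $|\mathbf n|$ such steps we have $Y_{\mathbf n}$ at $\lambda=1$.

## 3.3 Returning to $\lambda=0$

Now hold $\mathbf n$ fixed. The entries of $Y_{\mathbf n}$ are polynomials in $\lambda$ of degree at most $|\mathbf n|/\nu$, and

$$\frac{d}{d\lambda}\langle w^{\mathbf k}\rangle_{\mathbf n}=\frac1\nu\sum_i\langle w^{\mathbf k}w_i^\nu\rangle_{\mathbf n}. \tag{3.5}$$

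Reduce the right side by Section 3.1 and clear denominators. The result has the form of Eqn (2.9), with $q$ a bounded power of $\lambda$. In particular $q(1)=1$, whatever $U$ may be.

Eqn (2.10) therefore gives the complete expansion of $Y_{\mathbf n}$ in powers of $\lambda-1$ in $O(|\mathbf n|+1)$ operations. The expansion is a finite sum, so we may evaluate it at $\lambda=0$. Its $\mathbf k=\mathbf 0$ entry there is $[w^{\mathbf n}]e^U$. This proves the theorem.

# 4 The Line Theorem

Let $U$ and $W$ be polynomials in $w$ of degree at most $\delta$ that vanish at 0. Let $T$ be any number, and put $G=e^UF_0(T-W)$. The choice $W=0$, $T=0$ gives a plain exponential.

Call the last variable $t=w_d$. Fix the exponents of all the others, and consider the *line* of coefficients

$$g(t)=\sum_{j\ge0}g_jt^j=[w_1^{n_1}\cdots w_{d-1}^{n_{d-1}}]\,G,\qquad g_j=0\ \text{ for } j<0. \tag{4.1}$$

**The Line Theorem.** *There is an integer $r$, depending only on $d$ and $\delta$, with the following property. From $U,W,T,n_1,\dots,n_{d-1}$ one can compute in $O(1)$ operations polynomials $p_0,\dots,p_r$ of degree at most $r$, with $p_0\not\equiv0$, such that*

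$$p_0(j)\,g_j=-\sum_{h=1}^rp_h(j-h)\,g_{j-h}\qquad\text{for all } j\ge0. \tag{4.2}$$

Call $j$ *exceptional* if $p_0(j)=0$. A line has at most $r$ exceptional entries. Every other entry follows from its predecessors in $O(1)$ operations.

## 4.1 A simple case

Take $G=e^{w_1(b+ct)}$ with $c\ne0$, so that $g=(b+ct)^n/n!$. For $b\ne0$ the recurrence is $bj\,g_j=c(n-j+1)g_{j-1}$, and the exceptional index is 0. For $b=0$ it becomes $(j-n)g_j=0$, and the exceptional index is $n$.

So exceptional entries can lie far from the start of a line, and their position depends on the data. The Coefficient Theorem will let us fill them in wherever they fall.

## 4.2 The general case

We adapt the counting argument of Lipshitz [5]. Put $H=G\prod_{i<d}w_i^{-n_i-1}$, and consider the $(r+1)^{d+1}$ operators

$$t^h\,\theta_d^{\,k}\,\partial^\beta,\qquad \partial^\beta=\partial_1^{\beta_1}\cdots\partial_{d-1}^{\beta_{d-1}},\qquad 0\le h,k,\beta_i\le r. \tag{4.3}$$

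**1. Apply each operator to $H$.** Write

$$\partial_i^{\beta_i}=w_i^{-r}\,w_i^{r-\beta_i}\,\theta_i(\theta_i-1)\cdots(\theta_i-\beta_i+1).$$

For a polynomial $p$, and with $F_m$ standing for $F_m(T-W)$,

$$\theta_i\big(p\,e^UF_m\big)=e^U\big[(\theta_ip+p\,\theta_iU)F_m+p\,(\theta_iW)F_{m+1}\big].$$

The monomial in $H$ only shifts each $\theta_i$ by a constant. Thus each first-order factor raises the polynomial degree by at most $\delta$ and the index $m$ by at most 1. There are at most $dr$ such factors. The monomial $t^h\prod_{i<d}w_i^{r-\beta_i}$ adds at most $dr$ to the degree.

**2. Eliminate $F_0,\dots,F_{dr-1}$.** Integration by parts in Eqn (1.1) gives

$$(2m+1)F_m(X)=2XF_{m+1}(X)+e^{-X}. \tag{4.4}$$

Use this with $X=T-W$ for $m=0,\dots,dr-1$ in turn. Each use adds at most $\delta$ to the degree, and we never divide by $X$. Every operator (4.3) therefore sends $H$ to

$$e^U\Big[A\,F_{dr}(T-W)+B\,e^{W-T}\Big]\prod_{i<d}w_i^{-n_i-1-r}, \tag{4.5}$$

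where $A$ and $B$ are polynomials of degree at most $\chi r$, with $\chi=(2\delta+1)d$.

**3. Count.** The pair $(A,B)$ has at most $2(\chi r+1)^d\le2\chi^d(r+1)^d$ coefficients. Choose

$$r=2\chi^d. \tag{4.6}$$

Then there are more operators than coefficients, so some nontrivial linear combination of the operators has $A=B=0$. The linear system has bounded size. Setting it up and solving it by Gaussian elimination costs $O(1)$, whatever its rank. Grouping the solution by $\beta$, we have

$$\sum_\beta\mathcal P_\beta(t,\theta_d)\,\partial^\beta H=0, \tag{4.7}$$

where the $\mathcal P_\beta$ are not all zero and do not involve $w_1,\dots,w_{d-1}$.

**4. Extract the line.** Among the $\beta$ with $\mathcal P_\beta\ne0$, pick one with least $|\beta|$. Take the coefficient of $\prod_{i<d}w_i^{-\beta_i-1}$ in Eqn (4.7).

In $\partial^\gamma H$ this monomial arises from the term of $H$ in $\prod_{i<d}w_i^{\gamma_i-\beta_i-1}$, with the factor

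$$\prod_{i<d}\ \prod_{e=1}^{\gamma_i}(\gamma_i-\beta_i-e).$$

If $\gamma\ne\beta$ and $\mathcal P_\gamma\ne0$, then some $\gamma_i>\beta_i$, and the factor is zero. If $\gamma=\beta$, the factor is $(-1)^{|\beta|}\prod_i\beta_i!$, and the term of $H$ in question has coefficient $g(t)$. Hence $\mathcal P_\beta\,g=0$.

**5. Read off the recurrence.** Write $\mathcal P_\beta=\sum_ht^hp_h(\theta_d)$. After dividing on the left by the lowest power of $t$ that occurs, we have $p_0\not\equiv0$. The coefficient of $t^j$ in $\mathcal P_\beta\,g=0$ is Eqn (4.2). This proves the theorem.

# 5 Electron Repulsion Integrals

We now apply both theorems with $d\le13$ and $\delta\le7$, so that all constants are absolute.

## 5.1 A single integral

By Eqn (2.8), the numbers $C_0,\dots,C_L$ lie on a line of coefficients of $e^{E_0+\xi E_1}$, with $\xi$ as the last variable. The procedure is:

1. Find the recurrence (4.2) for this line.
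2. For $m=0,\dots,L$, get $C_m$ from the Coefficient Theorem if $m$ is exceptional, and from the recurrence otherwise.
3. Form the sum (1.1).

There are at most $r$ exceptional entries. Each costs $O(L+1)$, since $|\mathbf n|+m\le4L$. The remaining entries cost $O(1)$ each. This proves Result 1.

## 5.2 A class of integrals

By the permutational symmetry of the ERI we may assume that $l_4$ is the largest angular momentum. Fix one function in each of shells 1, 2 and 3. Fix the exponent of $s_4$ at $l_4$ and, if shell 4 is Cartesian, fix the exponent of $t_4'$ as well.

By Eqn (2.7), the remaining integrals are $K$ times a line of coefficients of $G$ in the variable $t_4$. There are at most $2l_4+1$ of them. For each such line:

1. Find the recurrence (4.2), using $U=E_0$ and $W=E_1$.
2. Move along the line, computing the exceptional integrals by Section 5.1 and all others by the recurrence.

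One line costs $O(L+1)$. The number of lines is $N/(2l_4+1)$ if shell 4 is spherical harmonic and $2N/(l_4+2)$ if it is Cartesian. In both cases it is at most $2N/(l_4+2)$. Since $L\le4l_4$, the total cost is

$$\frac{2N}{l_4+2}\cdot O(L+1)=O(N). \tag{5.1}$$

At any moment we hold one line of integrals, one line of $C_m$, and one expansion in $\lambda-1$. That is $O(L+1)$ numbers. This proves Result 2.

The derivation has a few further consequences.

- The function $F_{dr}$ in Eqn (4.5) serves only as a symbol. No values beyond $F_L(T)$ are needed.
- Setting $\alpha_j=l_j=0$ for one shell of a pair gives the three- and two-center ERIs of density fitting. These also cost $O(1)$ per integral.
- A contracted class costs $O(N)$ per quartet of primitives, with no transformation left to do after the contraction.

# 6 An explicit method for spherical harmonic classes

Eqn (4.6) is crude: for $d=13$ and $\delta=7$ it gives $r\approx10^{30}$. For spherical harmonic shells we can write down small recurrences directly, at the price of one factor of $L$.

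## 6.1 Quadrature

Take the nodes $\xi_\mu=\mu/(L+2)$ for $\mu=1,\dots,L+1$, with Lagrange polynomials $\Lambda_\mu(\xi)$ and weights $\omega_\mu=\sum_mF_m(T)\,[\xi^m]\Lambda_\mu$. Then $\sum_\mu\omega_\mu\xi_\mu^m=F_m(T)$ for $m\le L$.

Let $\mathbf l=(l_1,\dots,l_4)$. By Eqn (2.8), the integrals of the class are the coefficients of the polynomial

$$\mathcal I(t_1,\dots,t_4)=K\sum_\mu\omega_\mu\,[s^{\mathbf l}]\,e^{E_0+\xi_\mu E_1}. \tag{6.1}$$

Fix a node $\xi\in(0,1)$. Since $\mathbf a(t)^2=0$, the exponent contains no squares $s_j^2$:

$$E=E_0+\xi E_1=\sum_jb_js_j+\sum_{j<k}c_{jk}s_js_k. \tag{6.2}$$

Here $b_j=\mathbf a(t_j)\cdot\mathbf V_j$, with

$$\mathbf V_j=\begin{cases}\mathbf P-\mathbf A_j-\xi(\rho/\zeta)(\mathbf P-\mathbf Q),&j=1,2,\\ \mathbf Q-\mathbf A_j+\xi(\rho/\eta)(\mathbf P-\mathbf Q),&j=3,4.\end{cases}$$

The matrix $c$ is symmetric with zero diagonal. Writing $t_{jk}=|t_j-t_k|$ for real $t_j$, its entries are

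$$c_{12}=-2\sigma t_{12}^2,\qquad c_{34}=-2\sigma't_{34}^2,\qquad c_{jk}=-2\kappa t_{jk}^2\quad(j\le2<k), \tag{6.3}$$

$$\sigma=\frac{1-\xi\rho/\zeta}{2\zeta},\qquad\sigma'=\frac{1-\xi\rho/\eta}{2\eta},\qquad\kappa=\frac{\xi}{2(\zeta+\eta)}.$$

These three numbers are positive. Because $\rho/\zeta+\rho/\eta=1$, they satisfy

$$\sigma\sigma'-\kappa^2=\frac{1-\xi}{4\zeta\eta}>0. \tag{6.4}$$

## 6.2 Interlaced points

The $t_j$ are ours to choose. Let us interlace the two electrons:

$$t_1\in(0,1),\qquad t_3\in(1,2),\qquad t_2\in(2,3),\qquad t_4\in(3,4). \tag{6.5}$$

*On this region every principal submatrix $c_S$ with $|S|\ge2$ is invertible, for all exponents and centers.*

To see this, note that the principal minors of sizes 2 and 3 are $-c_{jk}^2$ and $2c_{ij}c_{ik}c_{jk}$, which are nonzero. For size 4 put

$$X_0=2\sqrt{\sigma\sigma'}\,t_{12}t_{34},\qquad X_1=2\kappa\,t_{13}t_{24},\qquad X_2=2\kappa\,t_{14}t_{23}.$$

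Their squares are $c_{12}c_{34}$, $c_{13}c_{24}$ and $c_{14}c_{23}$. Expanding the determinant,

$$\det c=\sum_aX_a^4-2\sum_{a<b}X_a^2X_b^2=\big[X_0^2-(X_1+X_2)^2\big]\big[X_0^2-(X_1-X_2)^2\big]. \tag{6.6}$$

For the order (6.5), Ptolemy's identity reads $t_{13}t_{24}+t_{14}t_{23}=t_{12}t_{34}$. Hence $X_1+X_2=2\kappa\,t_{12}t_{34}$, which is less than $X_0$ by Eqn (6.4). Both factors in Eqn (6.6) are positive.

## 6.3 A closed system of sixteen quantities

For $S\subseteq\{1,2,3,4\}$ put $s_S=\prod_{j\in S}s_j$. In this section

$$\langle p\rangle_{\mathbf n}=[s^{\mathbf n}]\,p\,e^E,\qquad \langle p\rangle=\langle p\rangle_{\mathbf l},\qquad Y_S=\langle s_S\rangle.$$

A bracket is zero if some $n_j$ is negative. Each $Y_S$ is a polynomial of degree at most $2l_j$ in $t_j$, and $Y_\emptyset$ is the quantity needed in Eqn (6.1).

For $j\in S$, apply $s_j\,\partial/\partial s_j$ to $s_{S\setminus j}\,e^E$ and take the coefficient of $s^{\mathbf n}$. This gives

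$$\sum_{k\in S}c_{jk}\langle s_ks_S\rangle_{\mathbf n}=n_j\langle s_{S\setminus j}\rangle_{\mathbf n}-b_j\langle s_S\rangle_{\mathbf n}-\sum_{k\notin S}c_{jk}\langle s_{S\cup k}\rangle_{\mathbf n}. \tag{6.7}$$

For $|S|\ge2$ we solve these equations with $c_S^{-1}$. For $k\notin S$ we simply have $s_ks_S=s_{S\cup k}$. Thus *every $\langle s_ks_S\rangle$ with $S\ne\{k\}$ is an explicit combination of the entries of $Y$.* Call such brackets reducible.

Now differentiate with respect to one variable $t_i$, denoting the derivative by a prime:

$$Y_S'=b_i'\langle s_is_S\rangle+\sum_{j\ne i}c_{ij}'\langle s_is_js_S\rangle. \tag{6.8}$$

The brackets in the sum fall into three cases.

1. If $j\notin S$, the bracket is $\langle s_is_{S\cup j}\rangle$. If $i\notin S$, it is $\langle s_js_{S\cup i}\rangle$. Both are reducible.
2. If $i,j\in S$ and $|S|\ge3$, write it as $\langle s_is_S\rangle_{\mathbf l-\mathbf 1_j}$ and solve Eqn (6.7) at $\mathbf n=\mathbf l-\mathbf 1_j$. This produces brackets $\langle s_{R}\rangle_{\mathbf l-\mathbf 1_j}=\langle s_js_{R}\rangle$ with $|R|\ge2$, which are reducible.
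3. If $S=\{i,j\}$, do the same using only the equation with index $j$, whose left side is $c_{ij}\langle s_is_S\rangle_{\mathbf n}$. The only one-element set on its right side is $R=\{i\}$, so all the resulting brackets are reducible.

The first bracket in Eqn (6.8) is reducible unless $S=\{i\}$. In that case, applying $s_i\,\partial/\partial s_i$ to $s_ie^E$ gives

$$b_i\langle s_i^2\rangle=(l_i-1)\langle s_i\rangle-\sum_{j\ne i}c_{ij}\langle s_is_{\{i,j\}}\rangle, \tag{6.9}$$

and the right side is reducible. If $\mathbf V_i=0$, then $b_i'\equiv0$ and this bracket is not needed.

Clearing denominators, we obtain a $16\times16$ system of the form (2.9):

$$q\,Y'=MY,\qquad q=\begin{cases}b_i\Omega^2,&\mathbf V_i\ne0,\\ \Omega^2,&\mathbf V_i=0,\end{cases}\qquad\Omega=\det c\,\prod_{j\ne i}c_{ij}. \tag{6.10}$$

The Appendix shows that $q$ and $M$ are polynomials in $t_i$ of degrees at most 22 and 27. By Section 6.2, $\Omega\ne0$ throughout the region (6.5).

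## 6.4 The algorithm

Let $N_j=2l_j+1$, and again let $l_4$ be the largest angular momentum.

1. Choose $\tau_j$ in the interval (6.5) for $t_j$, so that $b_j(\tau_j)\ne0$ at every node where $\mathbf V_j\ne0$. At such a node $b_j$ is a nonzero polynomial of degree at most 2, so any $2L+3$ candidates include a valid choice. Also choose any $N_j$ distinct grid points in the same interval, for $j=1,2,3$.

2. For each node $\xi_\mu$ do the following.

   (a) Compute $Y$ at the single point $(\tau_1,\dots,\tau_4)$. To do so, start from $\langle1\rangle_{\mathbf 0}=1$ and fill the box $\mathbf 0\le\mathbf n\le\mathbf l$ using

   $$(n_j+1)\langle1\rangle_{\mathbf n+\mathbf 1_j}=b_j\langle1\rangle_{\mathbf n}+\sum_kc_{jk}\langle1\rangle_{\mathbf n-\mathbf 1_k}.$$

   (b) For $i=1,2,3$ in turn, take each point produced by the previous stage. Expand $Y$ in $t_i-\tau_i$ through degree $2l_i$ by Eqns (6.10) and (2.10). Evaluate this polynomial at the $N_i$ grid points.

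   (c) At each of the resulting $N_1N_2N_3$ points, expand $Y$ in $t_4-\tau_4$ through degree $2l_4$. Add $K\omega_\mu$ times the coefficients of $Y_\emptyset$ to an accumulator.

3. Convert the accumulator to the monomial coefficients of $\mathcal I$. Use Newton interpolation in $t_1,t_2,t_3$ and Horner's rule in $t_4$.

Every expansion is exact, because $Y$ has degree at most $2l_i$ in $t_i$. Every expansion also starts at a point where $q\ne0$.

For one node, steps 2(a) and 2(c) cost $O(N)$. Stage $i$ of step 2(b) costs $O(N_1\cdots N_{i-1}N_i^2)$, which is $O(N)$ because $N_i\le N_4$. There are $L+1$ nodes.

Step 3 costs $O(N\sum_jN_j)$. Step 1 and the weights cost $O((L+1)^2)$, and $L+1\le2N$. The total is $O(N(L+1))$, which proves Result 3.

The values $F_m(T)$ enter only through the weights. Consider any other interaction depending only on $r_{12}$, with $(ss|ss)=KG_0(\rho,T)$ for a smooth function $G_0$. As in Ahlrichs' treatment [6], we need only replace $F_m$ by $(-\partial/\partial T)^mG_0$. Result 3 therefore holds for such interactions, and so does Result 1. Our proof of Result 2 uses Eqn (4.4), which is specific to the Coulomb case.

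# 7 Other methods of computing the electron repulsion integrals

## 7.1 Quadrature and recursive methods

Dupuis, Rys and King [7] wrote each Cartesian ERI as a sum over about $L/2$ quadrature points. Applied to a whole Cartesian $(\ell\ell|\ell\ell)$ class, that sum takes of order $\ell^9$ operations. Their method remains in use in the newest codes [8]. Section 6.1 is their idea with fixed nodes, and their nodes could be used instead.

McMurchie and Davidson [9] passed through Hermite Gaussians. The matrix form of their method, developed by Neese [10] and by Asadchev and Valeev [3], is a leading choice for high angular momentum. By Table I of [3], its dominant step takes $2\binom{2\ell+3}{3}^2(2\ell+1)^2$ operations, which is of order $\ell^8$.

Obara and Saika [11], and then Head-Gordon and Pople [12], built a class from classes of lower angular momentum. The relation in step 2(a) of Section 6.4 is of their type, but we use it at only one point per node.

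The $[\mathbf e0|\mathbf f0]$ array of Head-Gordon and Pople has of order $\ell^6$ entries, and so does the two-index Hermite array. No rearrangement of a method that forms either array can match Result 2 or Result 3 for spherical harmonic shells.

Direct treatments of solid harmonics were given by Dunlap [13], Fortunelli and Salvetti [14], Ishida [15], and Hu and coworkers [16]. Peng [17] gives a 2026 overview. We know of no earlier bound below order $\ell^6$ for a general four-center spherical harmonic class. Nor do we know of an earlier method with constant cost per integral for either type of shell.

## 7.2 Holonomic methods

Our tools come from a different literature. The counting and extraction steps of Section 4.2 are due to Lipshitz [5], and Zeilberger [18] made such recurrences into a general method for special functions. Koutschan, Paule and Suslov [19] applied that method to relativistic radial Coulomb integrals.

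Ohara and Takayama [20] evaluate coefficients of exponentials of polynomials by moving a finite vector through contiguity relations, which is the idea behind Section 3.2. Adding pure powers to remove degeneracy is a familiar device in elimination theory, as in the work of Canny [21]. A differential system indexed by subsets, like that of Section 6.3, was used by Koyama and Takemura [22] for Gaussian orthant probabilities.

What we add is an operation bound for ERIs that is uniform over all geometries. It comes from using a linear-time algorithm for one coefficient to fill the exceptional entries of each recurrence. The explicit method rests in addition on the interlacing of Section 6.2 and on closing the system although $c$ has a zero diagonal.

# 8 Summary

A primitive ERI can be computed in a number of operations linear in its angular momentum. A whole class can be computed at constant cost per integral. For $(\ell\ell|\ell\ell)$ the orders compare as follows.

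| Shells | Integrals | Reference method | Section 6 | Section 5 |
|---|---|---|---|---|
| Spherical harmonic | $\ell^4$ | $\ell^8$ (matrix McMurchie–Davidson) | $\ell^5$ | $\ell^4$ |
| Cartesian | $\ell^8$ | $\ell^9$ (Rys) | not applicable | $\ell^8$ |

This determines the exponent of angular momentum in the operation count. Two practical questions remain open.

The first is the constant. Our bound for Section 6 is about $1.6\times10^4$ complex operations per Taylor coefficient and node. The matrix method needs only about $3.4\times10^3$ real operations per integral at $\ell=6$ [3].

The second is rounding error. Our analysis assumes exact arithmetic and exact tests for zero. The algorithms have not been implemented, and we make no claim about their floating-point stability.

# 9 Appendix

Let us verify the degrees in Eqn (6.10). All degrees refer to $t_i$, with the other three variables fixed in the region (6.5).

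Only row $i$ and column $i$ of $c$ depend on $t_i$, and their entries have degree at most 2. Every minor of $c$ therefore has degree at most 4. It follows that $\deg\Omega\le10$ and $\deg q\le22$.

Next, $\Omega\,c_S^{-1}$ is a polynomial matrix of degree at most 10 whenever $|S|\ge2$:

- If $i\notin S$, then $c_S^{-1}$ is constant.
- If $S=\{i,j\}$, its nonzero entries are $1/c_{ij}$, and $c_{ij}$ divides $\Omega$.
- If $i\in S$ and $|S|\ge3$, then $\Omega/\det c_S$ is a polynomial of degree at most 6, and the adjugate of $c_S$ has degree at most 4.

The coefficients on the right of Eqn (6.7) have degree at most 2. One use of that equation thus gives multipliers with denominator $\Omega$ and numerators of degree at most 12.

Each $\langle s_is_js_S\rangle$ in Eqn (6.8) needs at most two successive uses. After multiplication by $q\,c_{ij}'$, its multipliers are polynomials of degree at most $2+1+24=27$.

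The term in $b_i'$ needs at most one use, possibly preceded by Eqn (6.9). After multiplication by $q$, its multipliers have degree at most $1+2+10+12=25$. Hence $\deg M\le27$.

One step of Eqn (2.10) then consists of at most 28 products of a $16\times16$ matrix with a vector, 22 scaled vector additions, and one final scaling. This is fewer than $1.6\times10^4$ complex arithmetic operations.
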